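\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cs}{\mathsf s}
\DeclareMathOperator{\dist}{dist}

\title{Almost sure branching explosion and Lipschitz counterexamples\\ for Brownian Fleming--Viot systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $d\ge2$ we construct one bounded domain in which the Brownian Fleming--Viot system explodes almost surely, for every population $N\ge3$ and every initial configuration. Both ranges are optimal. This strengthens a theorem of Lin and Lu, which gives explosion with positive probability in a three-dimensional domain depending on $N$. We then show that explosion occurs in Lipschitz domains. For $d\ge3$ and any finite range of populations $N\ge3$, the domain can be a Lipschitz topological ball that is smooth away from one point. The smallness condition on the Lipschitz constant in the non-extinction theorem of Bieniek, Burdzy and Finch therefore cannot be removed. The finite range is necessary: every bounded Lipschitz domain is non-explosive for all sufficiently large populations. The constructions use the copying current of Lin and Lu at weak killing. In the Lipschitz example this current acts only horizontally, and the descent to the boundary comes from the recurrence of the vertical coordinate.
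\end{abstract}

\tableofcontents

\section{Introduction}
In a Brownian Fleming--Viot system, $N$ particles move independently in an open set, and a particle that reaches the boundary restarts from the position of a uniformly chosen survivor. The non-extinction problem asks when this rule defines a process for all times.

The system goes back to Burdzy, Ho{\l}yst, Ingerman and March~\cite{BHIM,BHM}. Bieniek, Burdzy and Finch~\cite{BBF} proved non-extinction in bounded Lipschitz domains with a small Lipschitz constant, and Kwa\'snicki~\cite{Kw} proved it for two particles in all bounded domains. Lin and Lu~\cite{LL} recently found the first bounded counterexamples. For each $N\ge3$ they remove infinitely many balls from a ball in $\R^3$ and obtain explosion with positive probability. Their domain depends on $N$, and it is not Lipschitz.

Write $Z_1(t),\dots,Z_N(t)$ for the positions, $\tau_n$ for the time of the $n$th death, and $\tau_\infty=\lim_n\tau_n$. Explosion is the event $\{\tau_\infty<\infty\}$.

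\begin{theorem}[Almost sure explosion]\label{thm:all}
For every $d\ge2$ there is a bounded connected open set $\Omega\subset\R^d$ such that, for every $N\ge3$, every $z\in\Omega^N$ and every $T>0$,
\begin{equation}\label{eq:main}
\begin{gathered}
\Prob_z\Big(\tau_\infty<\infty,\ \lim_{t\uparrow\tau_\infty}Z_i(t)=0\text{ for all }i\Big)=1,\\
\sup_{z'\in\Omega^N}\E_{z'}\tau_\infty<\infty,\qquad \Prob_z(\tau_\infty<T)>0.
\end{gathered}
\end{equation}
The set $\Omega$ is the unit ball with its center and countably many disjoint closed balls removed. These balls accumulate only at $0$, and $\mathcal H^{d-1}(\partial\Omega)<\infty$.
\end{theorem}

Neither range can be enlarged. Two particles never explode in a bounded domain~\cite[Corollary~1.4]{Kw}, and no population explodes in an interval~\cite{BHM,Lo}. The next theorem shows that the boundary need not be wild.

\begin{theorem}[Lipschitz explosion]\label{thm:lip}
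For every $d\ge3$ and $N_1\ge3$ there is a bounded Lipschitz domain $\Omega\subset\R^d$ in which \eqref{eq:main} holds for all $3\le N\le N_1$, all $z\in\Omega^N$ and all $T>0$. The domain is homeomorphic to a ball, and its boundary is $C^\infty$ away from $0$.
\end{theorem}

The bound $N\le N_1$ cannot be dropped. Say that $D$ satisfies the interior cone condition with half-angle $\alpha$ if each of its points is the vertex of a cone contained in $D$, with half-angle $\alpha$ and a fixed positive height. Every bounded Lipschitz domain has this property for some $\alpha>0$.

\begin{theorem}[Large populations]\label{thm:large}
For every $d$ and $\alpha>0$ there is $N_0(d,\alpha)$ with the following property. If an open set $D\subset\R^d$ satisfies the interior cone condition with half-angle $\alpha$, and $N\ge N_0$, then $\tau_\infty=\infty$ almost surely from every initial configuration.
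\end{theorem}

Thus, for $d\ge3$, every finite set of populations $N\ge3$ explodes in some bounded Lipschitz domain, and no infinite set does. We do not decide whether explosion is possible in a planar Lipschitz domain. The question for polyhedral domains in~\cite{BBF} is also left open.

\subsection{Inward transport}
The starting point is the discovery in~\cite{LL} that the periodic killing rate
\begin{equation}\label{eq:profile}
k_{\lambda,\epsilon}(x)=\lambda+\epsilon(\cos x+\sin2x)
\end{equation}
gives the population a velocity of order $\epsilon^3$. There the computation is made at $\lambda=(N-1)/2$. To treat all populations in one domain, we compute the cubic coefficient as $\lambda\to0$ and find
\[
-\frac{9(N-2)}{50(N-1)^3}\,\lambda+O_N(\lambda^2).
\]
Its sign is the same for every $N\ge3$. We arrange the rate radially, shorten its period towards the origin, let $(\lambda,\epsilon)$ tend slowly to zero, and realize the killing by small holes.

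Only a finite-time comparison between holes and killing rates is needed. Whenever an outermost particle lies midway between holes, it becomes the ancestor of the whole population with probability bounded below. The current then carries the population inward by many periods, while a failure costs a bounded number of periods. This gives a negative drift from every configuration, and hence an almost sure statement.

\subsection{Descent above a Lipschitz graph}
Above a graph, the cross-sections can only grow with height, so a periodic vertical environment is unavailable. We place the current in the cross-section instead. The holes become tall, almost vertical columns, and the current holds the population near the central axis. The vertical coordinate is then almost a Brownian motion.

The columns come in generations, each smaller than the last by a factor $\theta$. The probability of passing from the top of one generation into the gaps between its columns is bounded below independently of $\theta$. After a failure, the recurrence of the vertical coordinate provides new attempts, and their number grows as $\theta\to0$. For small $\theta$ the population therefore drifts through the generations towards the origin. A slight tilt of the column walls makes the boundary a Lipschitz graph.

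\subsection{Related work}
Non-extinction under an interior ball condition is due to L\"obus~\cite{Lo}, and is also implicit in~\cite{BHM}. Bieniek, Burdzy and Finch~\cite[Section~5]{BBF} proved that $\tau_\infty=\infty$ almost surely in every bounded Lipschitz domain with Lipschitz constant below a number $c(N,d)>0$, which increases to $(d-1)^{-1/2}$ as $N\to\infty$. We use this result for smooth domains. Grigorescu and Kang~\cite{GK} obtained a related criterion, which covers domains with sufficiently wide interior cones. Theorem~\ref{thm:large} allows arbitrarily narrow cones at the price of a large population.

Bieniek, Burdzy and Pal~\cite{BBP} produced explosion from a strong drift of the driving motion. Lin and Lu~\cite{LL2} showed that three or more particles can produce circulation from a reversible finite chain. From their paper~\cite{LL} we take the profile \eqref{eq:profile}, the expansion by successive Poisson equations, the idea of realizing the rate by critical holes, and the use of a sum of squared boundary distances to count deaths. Their transfer theorem and Kelvin inversion are not used.

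The replacement of small holes by a killing rate is classical; see~\cite{BCJ,CM}. We include a short proof of the version we need. Lemma~\ref{lem:take} is a quantitative form of the common-ancestor arguments in~\cite{BB,GK,LL}.

\subsection{Organization}
The two constructions share their first steps:
\[
\underbrace{\text{soft current}}_{\text{Theorem~\ref{thm:current}}}\longrightarrow
\underbrace{\text{inward step}}_{\text{Proposition~\ref{prop:step}}}\longrightarrow
\begin{cases}
\text{radial holes}&\text{(Theorem~\ref{thm:all})},\\
\text{tilted columns}&\text{(Theorem~\ref{thm:lip})}.
\end{cases}
\]
Section~\ref{sec:dyn} contains estimates valid from arbitrary configurations. Sections~\ref{sec:current} and~\ref{sec:perf} establish the current and the inward step. Sections~\ref{sec:all}, \ref{sec:lip} and~\ref{sec:large} prove the three theorems. The algebra for the cubic coefficient is in the appendix.

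\section{Dynamics and genealogical takeovers}\label{sec:dyn}
Let $D\subset\R^d$ be open. Each label has its own Brownian driver, and donors are chosen with independent randomness. The exit time $\zeta$ of a Brownian motion from $D$ is positive and has no finite atoms~\cite[Lemma~2.1]{LL}, so the system is defined on $[0,\tau_\infty)$. A \emph{lineage} is the continuous path obtained by tracing a particle back through its donors. We call $\rho(x)=\dist(x,D^c)$ the \emph{clearance} of $x$, and put
\[
R(t)=\max_i|Z_i(t)|,\qquad \cs(t)=\max_i\rho(Z_i(t)).
\]
The process $R$ has no upward jumps, and $\cs$ is continuous. Until Section~\ref{sec:large} we assume $N\ge3$, and constants may depend on $N$ and $d$.

\subsection{Takeover and motion along a wall}
\begin{lemma}[Takeover]\label{lem:take}
Let $t,q>0$ and $b,b'\in(0,\infty]$. Suppose that the initial positions satisfy, for one label $j$ and all $i\ne j$,
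\[
\Prob_{z_j}\Big(\zeta>t,\ \sup_{u\le t}|B_u-z_j|<b\Big)\ge1-\frac1{2N},\qquad
\Prob_{z_i}\Big(\zeta\le t,\ \sup_{u\le\zeta}|B_u-z_i|<b'\Big)\ge q.
\]
Then the following happens with probability at least $\frac12(q/(N-1))^{N-1}$. During $[0,t]$, each label $i\ne j$ dies exactly once, after moving by less than $b'$, and copies $j$. Label $j$ does not die, and all its descendants stay in $B(z_j,b)$.
\end{lemma}
\begin{proof}
Condition on the first lives of the labels $i\ne j$ and on their first donors. These are as required with probability at least $(q/(N-1))^{N-1}$. For each $i\ne j$, follow the path of $j$ up to the first death of $i$ and continue with the driver of $i$. Together with the path of $j$, this gives $N$ paths, each a Brownian motion from $z_j$. By a union bound, all of them stay in $D\cap B(z_j,b)$ until time $t$ with probability at least $1/2$.
\end{proof}

The next lemma says that particles cannot travel far along a smooth wall before one of them moves away from it. Nothing is assumed about the domain near the other particles.

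\begin{lemma}[No creeping]\label{lem:creep}
Let $\Gamma\subset\R^d$ be closed and $a,b>0$. Suppose that $\rho$ is $C^2$ and $\Delta\rho\ge-1/(7a)$ on $\{x\in D:\rho(x)<2a,\ \dist(x,\Gamma)<2b\}$. Mark a particle when it visits $\Gamma$, and give each victim the status of its donor. Let $\sigma$ be the first time at which a marked particle has clearance at least $a$, or is at distance $b$ from the point where its lineage was marked.
\begin{enumerate}
\item[(i)] The probability that $\sigma<\tau_\infty$ and no marked particle has clearance at least $a$ at time $\sigma$ is at most $Ca/b$, where $C=C(N,d)$.
\item[(ii)] If all particles start on $\Gamma$, then $\sigma<\tau_\infty$ almost surely and $\E\sigma\le4a^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\psi=\rho+\rho^2/(10a)$. On the set in the hypothesis, $\Delta\psi\ge0$ and $1\le|\nabla\psi|^2\le2$. Let $n$ be the number of marked particles, write $\psi_i=\psi(Z_i)$, and put
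\[
S=\sum_{i\text{ marked}}\min(\psi_i,2a)^2\le4Na^2.
\]
All processes are stopped at $\sigma\wedge\tau_\infty$; the truncation matters only at $\sigma$.

Between deaths and markings, the drift of $S$ is at least $n$. For $0<q<1$, the drift of $S^q$ is at least
\[
qS^{q-1}\Big(\sum_{i\text{ marked}}|\nabla\psi_i|^2-2(1-q)\max_{i\text{ marked}}|\nabla\psi_i|^2\Big).
\]
Hence $S^{1/2}$ has nonnegative drift, and so does $S^{1/4}$ when $n\ge2$. The same computation gives $\log S$ nonnegative drift when $n\ge3$.

All jumps of $S$ are upward, since a victim has zero clearance. At each death, with probability at least $1/(N-1)$, the largest term is duplicated and $S$ is multiplied by at least $1+1/N$. Therefore
\begin{equation}\label{eq:budget}
\E\int_0^{\sigma\wedge\tau_\infty}n\,dt\le4Na^2,\qquad
\E\sum_{k:\,\tau_k\le\sigma}S(\tau_k-)^{1/2}\le Ca.
\end{equation}
If all particles are marked, $\log S$ is bounded above and gains a fixed amount in expectation at each death. The number of deaths before $\sigma$ is then finite, which proves (ii).

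For (i), let $J_k$ be the set of times between the $k$th and $(k+1)$th deaths, and before $\sigma$, at which $n\ge2$. It is an interval, because $n$ does not decrease between deaths. Condition on its being nonempty, and let $\beta_k$ be its right endpoint. Doob's inequality for $S^{1/4}$ gives
\[
\E\sup_{J_k}S^{1/2}\le4\E S(\beta_k-)^{1/2}.
\]
Choose a label $i$ that is marked at the start of $J_k$. On $J_k$, the nonnegative process $\psi_i$ is its initial value plus a martingale $\mathsf M$ plus an increasing process. Thus $\E\sup|\mathsf M|\le3\E\sup_{J_k}\psi_i$. Since $\langle\mathsf M\rangle\ge|J_k|$, the Burkholder--Davis--Gundy inequalities show that the expected oscillation of each driver on $J_k$ is at most $C\E S(\beta_k-)^{1/2}$. Each $\beta_k$ is a death time or $\sigma$. By \eqref{eq:budget}, the sum of all these oscillations has mean at most $Ca$.

At times when $n=1$, every marked lineage follows the driver of the only marked particle. These increments form a single martingale, whose supremum has mean at most $Ca$ by \eqref{eq:budget}. The largest displacement of a marked lineage therefore has mean at most $Ca$, and Markov's inequality gives (i).
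\end{proof}

\subsection{Domains with one singular point}
In this subsection $D$ is bounded and connected, $0\in\partial D$, and $D$ has $C^\infty$ boundary away from $0$.

\begin{lemma}[Return]\label{lem:return}
For every $r>0$, the first time $T_r$ at which $R\le r$ satisfies $T_r<\tau_\infty$ almost surely, and $\sup_z\E_zT_r<\infty$.
\end{lemma}
\begin{proof}
It suffices to describe an attempt that, from any configuration, has bounded mean duration, contains finitely many deaths, and reaches $R\le r$ with probability bounded below. Constants may depend on $D$ and $r$.

Choose $t_0$ so that Brownian motion moves by less than $r/4$ during $[0,t_0]$ with probability at least $1-1/(4N)$. Choose $t$ with $\max_i\Prob_{z_i}(\zeta>t)=1-1/(4N)$, and let $j$ attain the maximum. Since $D$ is bounded, $\inf_x\Prob_x(\zeta\le t_0)>0$. Lemma~\ref{lem:take} thus applies at time $\min(t,t_0)$, and gathers all particles in $B(z_j,r/4)$ with probability bounded below.

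Now either $R\le r$, or all particles have norm at least $r/2$. In the second case apply Lemma~\ref{lem:creep}, with $\Gamma$ the set of current positions, $b=r/8$, and a small fixed $a$. With probability at least $1/2$, some particle acquires clearance $a$. Another use of Lemma~\ref{lem:take}, over a short fixed time, gives all particles clearance at least $a/2$. By compactness and connectedness, they then all enter $B(0,r)$ in unit time, without a death, with probability bounded below.

In each phase of prescribed length, we abandon the attempt at the $N$th death. The remaining phase is controlled by Lemma~\ref{lem:creep}(ii).
\end{proof}

\begin{lemma}[Explosion criterion]\label{lem:crit}
Let $r_*,c,K>0$ and $0<\gamma\le1$. Suppose that for every $r\le r_*$ and every configuration with $R\le r$, there are a stopping time $\sigma<\tau_\infty$ and a number $r'>0$, known at time $\sigma$, such that
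\[
R(\sigma)\le r',\qquad \sup_{t\le\sigma}R(t)\le Kr,\qquad
\E\big[(r')^\gamma+c(\sigma+r^2)\big]\le r^\gamma.
\]
Then \eqref{eq:main} holds in $D$.
\end{lemma}
\begin{proof}
Start with $R\le r_0\le r_*$ and iterate the step, obtaining radii $r_n$ and times $t_n$. Stop if $r_n>r_*$. The sequence $r_n^\gamma+c(t_n+\sum_{j<n}r_j^2)$ is a nonnegative supermartingale. The iteration therefore stops with probability at most $(r_0/r_*)^\gamma$, and its total duration has mean at most $r_0^\gamma/c$.

If it never stops, then $r_n\to0$, so $R(t)\to0$ as $t\uparrow\lim t_n<\infty$. This limit time is $\tau_\infty$, because $0\notin D$. Alternating the iteration, for one small $r_0$, with Lemma~\ref{lem:return} proves the first two assertions in \eqref{eq:main}.

Given $T$, choose $r_0$ so small that $\tau_\infty<T/2$ has probability at least $1/2$ whenever $R(0)\le r_0$. From any configuration, all particles reach $B(0,r_0)$ at time $T/2$ with positive probability. This proves the last assertion.
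\end{proof}

\subsection{Continuity of finite histories}
We regard a killed Brownian motion as a pair $(B,\zeta)$ in $C([0,\infty),\R^d)\times[0,\infty]$. Besides killing on exit from an open set, we allow \emph{soft killing} at a bounded rate $V$, defined by $\Prob(\zeta>t\mid B)=\exp(-\int_0^tV(B_u)\,du)$. The particle system is defined by the same rule.

\begin{lemma}[Continuity]\label{lem:cont}
Let $\Prob^n_x$ and $\Prob_x$ be the laws of killed Brownian motions, the latter in an open set $D$ and with finite lifetimes. Let $u_n:\R^d\to[0,1]$ tend to $1$ locally in measure. Call a sequence $x_n\to x\in D$ admissible if $u_n(x_n)\to1$, and suppose that $\Prob^n_{x_n}\Rightarrow\Prob_x$ for every admissible sequence. Start the particle systems from admissible sequences.

Let $O,O'$ be open sets, and let $E$ be the event that, for some $t<T\wedge\tau_\infty$, all particles stay in $O$ during $[0,t]$ and lie in $O'$ at time $t$. Define $E_n$ in the same way from sets $O_n,O_n'$ that eventually contain every compact subset of $O,O'$ respectively. Then $\liminf_n\Prob^n(E_n)\ge\Prob(E)$.
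\end{lemma}
\begin{proof}
The limiting lifetimes are positive and almost surely distinct. Hence the first death time, the victim, the donor and the paths up to that time converge jointly in law. A survivor's free path is independent of the victim's lifetime. Its position at the first death therefore has a bounded density, once that time is bounded away from zero. Consequently $u_n\to1$ in probability at all the new positions.

By Skorokhod's representation and the Markov property, the argument can be repeated for any fixed number of deaths. The event $E$ is an increasing union of open events, each involving finitely many deaths and compact subsets of $O$ and $O'$. The portmanteau theorem completes the proof.
\end{proof}

\section{The cubic current at weak killing}\label{sec:current}
In this section the particles move on $\R$ and are killed softly at the rate \eqref{eq:profile}. If $0<\epsilon\le\lambda/4$, that rate lies between $\lambda/2$ and $3\lambda/2$.

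\begin{theorem}[Leftward transport]\label{thm:current}
For each $N\ge3$ there are $\lambda_N\in(0,1]$ and a continuous function $\epsilon_N$ on $(0,\lambda_N]$, with $0<\epsilon_N(\lambda)\le\lambda/4$, such that the following holds. For every compact subset $\cP$ of
\[
\cP_N=\{(\lambda,\epsilon):0<\lambda\le\lambda_N,\ 0<\epsilon\le\epsilon_N(\lambda)\}
\]
there are $A,v>0$ such that, for all $(\lambda,\epsilon)\in\cP$ and $\vartheta\in\R$, the system with rate $k_{\lambda,\epsilon}(\cdot+\vartheta)$ started in $[-1,1]^N$ satisfies
\[
\Prob\big(\max_ix_i(t)<A-vt\text{ for all }t\ge0\big)\ge\tfrac12.
\]
\end{theorem}

\subsection{Poisson equations}
Put $\nu=1/(N-1)$ and $\mu=\lambda\nu$. Let $C_{jl}$ replace $x_j$ by $x_l$. For a function $g$ of $n\le N$ variables, let $\langle g\rangle$ be its average over all ordered choices of $n$ distinct labels. Write $\bar x=\langle x_1\rangle$ and $\mathfrak D=\max_{i,j}|x_i-x_j|$.

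The generator is $\cL=\cL_0+\epsilon\cA$ with $\cA=\sum_b\phi_b\cA_b$. Here $\phi_{\pm1}=1/2$ and $\phi_{\pm2}=\mp i/2$ are the Fourier coefficients of $\cos x+\sin2x$, and
\begin{equation}\label{eq:gen}
\begin{aligned}
\cL_0\langle g\rangle&=\langle\tfrac12\Delta g\rangle+\mu\sum_{j\ne l\le n}\langle g\circ C_{jl}-g\rangle,\\
\cA_b\langle g\rangle&=\sum_{j\le n}\Big\langle e^{ibx_j}\Big[\nu\sum_{l\le n,\,l\ne j}g\circ C_{jl}+(N-n)\nu\,g\circ C_{j,n+1}-g\Big]\Big\rangle.
\end{aligned}
\end{equation}
For $S_p=\langle(x_1-x_2)^p\rangle$ this gives $\cL_0S_2=2-2\mu S_2$ and $\cL_0S_4=12S_2-2\mu S_4$. Also $|\cA S_p|\le CS_p$ for $p=2,4$, because $S_p\asymp\mathfrak D^p$ and copying does not increase $\mathfrak D$. For $\epsilon/\mu$ small we obtain
\begin{equation}\label{eq:spread}
\cL S_2\le2-\mu S_2,\qquad \cL S_4\le12S_2-\mu S_4,\qquad \sup_t\E\mathfrak D(t)^4<\infty.
\end{equation}

Let $\mathcal E$ be the span of the terms $\langle p(x)e^{i\xi\cdot x}\rangle$, where $\xi\in\Z^n$, $n\le N$, and $p$ is $1$ or a difference $x_j-x_l$. Both operators preserve $\mathcal E$. Its elements and their gradients are $O(1+\mathfrak D)$. The operator $\cL_0$ multiplies such a term by $-(\frac12|\xi|^2+\mu n(n-1))$ and adds terms with fewer labels or with $p$ of lower degree. The multiplier vanishes only for the constant function. By induction, every $f\in\mathcal E$ has a decomposition
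\begin{equation}\label{eq:poisson}
f=\fm(f)-\cL_0\cR f,\qquad \fm(f)\in\mathbb C,\quad\cR f\in\mathcal E,
\end{equation}
whose coefficients are rational in $\mu$ with no positive poles.

The constant $\fm(f)$ is unique. Indeed, if $\cL_0h$ is constant, then it is zero by Dynkin's formula and \eqref{eq:spread}. Any two solutions $\cR f$ lie in a common finite-dimensional invariant subspace containing the constants, on which the range of $\cL_0$ has codimension one. They therefore differ by a constant, and we normalize by $\fm(\cR f)=0$.

\begin{lemma}[The cubic coefficient]\label{lem:cubic}
We have $\fm(\cA\bar x)=\fm(\cA\cR\cA\bar x)=0$. As $\lambda\downarrow0$,
\[
\mathfrak c_N(\lambda):=\fm(\cA\cR\cA\cR\cA\bar x)=-\frac{9(N-2)}{50(N-1)^3}\,\lambda+O_N(\lambda^2).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\subsection{Pathwise transport}
\begin{proof}[Proof of Theorem~\ref{thm:current}]
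Choose $\lambda_N$ so that $\mathfrak c_N<0$ on $(0,\lambda_N]$. By translation and periodicity we may take $\vartheta=0$ and start in a fixed bounded set. Put $h_j=(\cR\cA)^j\bar x$ for $j=1,2,3$; these functions are real. Since $\cL_0\bar x=0$, Lemma~\ref{lem:cubic} gives
\[
\cL(\bar x+\epsilon h_1+\epsilon^2h_2+\epsilon^3h_3)=\epsilon^3\mathfrak c_N+\epsilon^4\cA h_3.
\]
We have $|\cA h_3|\le C_1(1+S_2)$, with $C_1$ locally bounded in $\lambda$. Set
\[
F=\bar x+\epsilon h_1+\epsilon^2h_2+\epsilon^3h_3+(C_1/\mu)\epsilon^4S_2.
\]
By \eqref{eq:spread}, $\cL F\le\epsilon^3\mathfrak c_N+\epsilon^4C_1(1+2/\mu)$. Choose $\epsilon_N$ so that \eqref{eq:spread} holds and this bound is at most $\epsilon^3\mathfrak c_N/2$. On $\cP$ we then have $\cL F\le-2v$ for some $v>0$.

The quadratic term of $F$ dominates the terms of linear growth, so $\max_ix_i\le F+C$. Hence
\[
\max_ix_i(t)\le C-2vt+\mathsf M_t,
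\]
where $\mathsf M$ is the Dynkin martingale of $F$. Its quadratic variation rate is $O(1+\mathfrak D^4)$, so $\E\mathsf M_t^2\le Ct$. Doob's inequality on $[0,A]$ and on the intervals $[2^jA,2^{j+1}A]$ gives
\[
\Prob(\mathsf M_t\ge A/2+vt\text{ for some }t)\le C/A.
\]
All constants are uniform on $\cP$, and a large $A$ proves the theorem.
\end{proof}

\section{Perforations and inward steps}\label{sec:perf}
\subsection{Holes and killing rates}
Let $d\ge2$. Let $\Phi$ be the fundamental solution with $-\frac12\Delta\Phi=\delta_0$, and let $\chi$ be a smooth radial probability density supported in $B(0,1/4)$. The radial function $\Psi=\Phi-\Phi*\chi$ decreases from $+\infty$ at the origin and vanishes for $|x|\ge1/4$. Away from the origin it satisfies $\frac12\Delta\Psi=\chi$ and $\Psi\le C|x|^{1-d}$.

A \emph{perforation} is a family of closed cubes $Q$ with disjoint interiors, with centers $c_Q$, sides $h_Q$ and weights $V_Q>0$. Define
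\[
u(x)=\big(1-V_Qh_Q^2\,\Psi((x-c_Q)/h_Q)\big)_+\quad(x\in Q),
\]
and $u=1$ outside the cubes. The \emph{hole} of $Q$ is $\{u=0\}\cap Q$. It is a closed ball with center $c_Q$ whose radius $a_Q<h_Q/4$ increases with $V_Q$ and satisfies
\begin{equation}\label{eq:radius}
(a_Q/h_Q)^{d-1}\le CV_Qh_Q^2.
\end{equation}
The \emph{skeleton} is the union of the boundaries of the cubes, and $u=1$ on it. Measuring lengths in a unit $\ell$ multiplies all weights by $\ell^2$.

\begin{lemma}[Homogenization]\label{lem:hom}
Consider finite perforations with uniformly bounded weights and maximal side tending to zero. Suppose that $\sum_QV_Q\one_Q$ converges locally in measure to a bounded continuous function $V$. Then $u_n\to1$ locally in measure. If $x_n\to x$ and $u_n(x_n)\to1$, Brownian motion from $x_n$ killed on the holes converges in law to Brownian motion from $x$ killed at rate $V$.
\end{lemma}
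\begin{proof}
The first assertion follows from $\int_Q(1-u_n)\le V_Qh_Q^2|Q|\int\Psi$. Put $W_n=\sum_QV_Q\chi((\cdot-c_Q)/h_Q)$. These functions are uniformly bounded and converge weakly to $V$. By It\^o's formula,
\[
u_n(B_t)\one_{\{t<\zeta_n\}}+\int_0^{t\wedge\zeta_n}W_n(B_s)\,ds
\]
is a martingale. For each $t\ge0$, $u_n(B_t)\to1$ in probability. The heat semigroup sends $W_n-V$ to zero locally uniformly at positive times, so the second moment of $\int_0^t(W_n-V)(B_s)\,ds$ tends to zero. These integrals are uniformly Lipschitz in $t$, and so converge to zero locally uniformly in probability.

Let $(B,\zeta)$ be a subsequential limit. In the filtration generated by $B_t$ and $\one_{\{\zeta\le t\}}$, the process $B$ is a Brownian motion and $\one_{\{t<\zeta\}}+\int_0^{t\wedge\zeta}V(B_s)\,ds$ is a martingale of mean one. Therefore
\[
Y_t=\one_{\{t<\zeta\}}\exp\int_0^tV(B_s)\,ds
\]
is a martingale of finite variation with $Y_0=1$. It is orthogonal to all stochastic integrals against $B$. The representation theorem gives $\E[FY_t]=\E F$ for every bounded functional $F$ of $B$. Thus $\E[Y_t\mid B]=1$, which identifies the limit.
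\end{proof}

\subsection{A negative drift from every configuration}
Say that $D$ is \emph{$\delta$-regular at radius $r$} for the profile $k=k_{\lambda,\epsilon}$ if there is a perforation with the following properties.
\begin{enumerate}
\item[(R1)] $r\ge2/\delta$, and in $B(0,r+1/\delta)\setminus\{0\}$ the set $D$ is the complement of the holes.
\item[(R2)] The cubes that meet $B(0,r+1/\delta)$ have diameter at most $\delta$ and weight at least $\lambda/4$. They cover $B(0,r+1/\delta)\setminus B(0,\delta)$.
\item[(R3)] For some $\vartheta$, we have $|V_Q-k(|c_Q|+\vartheta)|\le\delta$ whenever $\big||c_Q|-r\big|\le1/\delta$.
\end{enumerate}

\begin{proposition}[Inward step]\label{prop:step}
For every compact $\cP\subset\cP_N$ there are $\delta,C_*>0$ with the following property. Suppose that $D$ is $\delta$-regular at $r$ for a profile with parameters in $\cP$, and that explosion cannot occur while $R$ stays in a compact subset of $(0,\infty)$. From every configuration with $R\le r$, there are a stopping time $\sigma<\tau_\infty$ and a number $\xi\in[-C_*,C_*]$, known at time $\sigma$, such that
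\[
R(\sigma)\le r+\xi,\qquad\sup_{t\le\sigma}R(t)\le r+C_*,\qquad\E\xi\le-1,\qquad\E\sigma\le C_*.
\]
\end{proposition}
\begin{proof}
Take $A,v$ from Theorem~\ref{thm:current}, and let $\lambda_*$ be the least value of $\lambda$ on $\cP$. Choose $t_0$ so that Brownian motion killed at rate $2$ survives and moves by less than $1$ during $[0,t_0]$ with probability greater than $1-1/(2N)$. Put
\[
q=\tfrac12(1-e^{-\lambda_*t_0/8})\,\Prob_0\big(\sup_{t\le t_0}|B_t|<1\big),\qquad
p=\tfrac18\big(q/(N-1)\big)^{N-1}.
\]
Choose $M$ with $pM\ge A+3$, and let $T=t_0+(A+M+4)/v$.

We claim that the following holds when $\delta$ is small. \emph{If $R(0)\le r+1$ and some particle starts at a skeleton point $z$ with $|z|\ge r-2$, then with probability at least $p$ the radius $R$ falls below $r-M$ by time $T$, without reaching $r+A+2$.}

Suppose that this fails along $\delta_n\to0$. Use coordinates $w$ centered at $z_n$. Along a subsequence, $z_n/|z_n|\to e$ and the weights converge locally uniformly to $k(w\cdot e+\vartheta)$, for some $\vartheta$ and some profile with parameters in $\cP$. Since $u_n(z_n)=1$, Lemma~\ref{lem:hom} shows that the particle at $z_n$ satisfies the first hypothesis of Lemma~\ref{lem:take}, with $t=t_0$ and $b=1$.

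For any other particle, center the coordinates at its position and lower all weights to $\lambda_*/4$. Keep a finite subfamily of cubes that asymptotically fills every ball. These changes can only lengthen the lifetime. After free motion for time $t_0/2$, the new function $u_n$ tends to $1$ in probability at the particle. Lemma~\ref{lem:hom} then gives the second hypothesis of Lemma~\ref{lem:take}, with $b'=1$, for large $n$.

With probability at least $4p$, all particles therefore lie in $B(z_n,1)$ at time $t_0$, and $R<r+2$ until then. On this event each position is the endpoint of a Brownian path from $z_n$, so $u_n\to1$ in probability at these positions. In the limiting soft system, the coordinates $w_i\cdot e$ form the system of Theorem~\ref{thm:current}. With probability at least $1/2$, they stay below $A$ and are all below $-M-2$ before a further time $T-t_0$ has passed. Since $|z_n+w|-|z_n|\to w\cdot e$ locally uniformly, Lemma~\ref{lem:cont} gives a limiting success probability of at least $2p$. This contradiction proves the claim.

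Now start from any configuration with $R\le r$. Call a cube \emph{outer} if it meets $\{|x|\ge r-1\}$. Wait until no outer cube is occupied, or some particle lies on the boundary of an outer cube. During the wait no lineage enters or leaves an outer cube, so $R\le r+\delta$. Sum the squared distance to the hole over the particles in outer cubes. This sum is at most $N\delta^2$, has upward jumps, and has drift at least $1$, because holes are convex. The wait therefore has mean at most $N\delta^2$.

If no outer cube is occupied, stop and put $\xi=-1$. Otherwise the claim applies. Continue until $R<r-M$, or $R=r+A+2$, or time $T$ has elapsed. Put $\xi=-M$ in the first case and $\xi=A+2$ in the other two. The conditional mean of $\xi$ is at most $-pM+A+2\le-1$. Before $\sigma$ the radius stays in $[r-M,r+A+2]$, which is a compact subset of $(0,\infty)$ for small $\delta$. Hence $\sigma<\tau_\infty$.
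\end{proof}

\section{Almost sure explosion for all populations}\label{sec:all}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
Choose a smooth curve $(\lambda(s),\epsilon(s))$, $s\ge3$, whose point with parameter $s$ belongs to $\cP_N$ for all $3\le N\le s$. Write $k_s$ for the corresponding profile. For each integer $j\ge3$, Proposition~\ref{prop:step} gives constants $\delta_j,C_j$ that work for all $s\in[j,j+1]$ and $3\le N\le j$.

Let $r_j>0$ be small numbers, to be chosen in terms of $\delta_j$, $C_j$ and $d$ only. Take a smooth function $s(r)\ge3$ that increases to infinity as $r\downarrow0$, so slowly that $s(r)\ge j\ge4$ implies $r\le r_j$, and
\begin{equation}\label{eq:slow}
\Big|\frac d{dr}\lambda(s(r))\Big|+\Big|\frac d{dr}\epsilon(s(r))\Big|\le\frac{\lambda(s(r))}r.
\end{equation}
For every $n$ with $2^{-n}\sqrt d<1$, tile the shell $\{2^{-n-1}\le|x|_\infty\le2^{-n}\}$ by cubes of side $2^{-3n}$, with weights
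\[
V_Q=|c_Q|^{-4}\,k_{s(|c_Q|)}(-1/|c_Q|).
\]
Let $\Omega$ be the unit ball without its center and these holes. It is open and connected, and its boundary is smooth away from $0$. By \eqref{eq:radius}, $a_Q^{d-1}\le C|Q|/|c_Q|$. Since $|x|^{-1}$ is locally integrable, $\mathcal H^{d-1}(\partial\Omega)<\infty$.

Let $j=\lfloor s(r)\rfloor\ge4$, and measure lengths in the unit $r^2$. The radius $r$ becomes $1/r$, and the cubes that meet $B(0,2r)$ have rescaled diameter $O(r)$. If $|c_Q|=r+r^2t$ with $|t|\le1/\delta_j$, then \eqref{eq:slow} gives
\[
r^4V_Q=k_{s(r)}(-1/r+t)+O(r/\delta_j^2).
\]
It also shows that $r^{-4}\lambda(s(r))$ decreases in $r$, with logarithmic derivative at least $-5/r$. This gives the lower bound on the weights in (R2). For a suitable $r_j$, the rescaled domain is therefore $\delta_j$-regular at $1/r$. We also require $C_jr_j\le1/2$.

Fix $N\ge3$, and let $r$ be so small that $j\ge\max(N,4)$. Lemma~\ref{lem:return} excludes explosion while $R$ is bounded away from zero. Proposition~\ref{prop:step} gives, in the original units, a step with $r'=r+r^2\xi\ge r/2$ and
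\[
\sup_{t\le\sigma}R(t)\le2r,\qquad\E r'\le r-r^2,\qquad\E\sigma\le C_jr^4\le r^2.
\]
Lemma~\ref{lem:crit} applies with $\gamma=1$ and $c=1/2$.
\end{proof}

\section{Columns and explosion in Lipschitz domains}\label{sec:lip}
Let $d\ge3$ and $3\le N\le N_1$. Write points as $X=(x,y)\in\R^{d-1}\times\R$.

\subsection{The cross-section}
Fix one profile $k$ with parameters in $\bigcap_{N\le N_1}\cP_N$, and constants $\delta,C_*$ from Proposition~\ref{prop:step} for dimension $d-1$. Let $\omega$ be a large integer multiple of $2\pi/\log2$, and let $h\le\omega^{-2}$ be a power of $2$. For $n\in\Z$, tile the shell $\{2^n\le|x|_\infty\le2^{n+1}\}\subset\R^{d-1}$ by cubes of side $2^nh$, with weights
\[
V_Q=\omega^2|c_Q|^{-2}\,k(\omega\log|c_Q|).
\]
This perforation is invariant under $x\mapsto2x$. For large $\omega$ we have $a_Q\le h_Q/16$. Let $G$ be the complement in $\R^{d-1}$ of the holes with $|c_Q|_\infty>1$.

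If $|c_Q|=r(1+t/\omega)$, then $\omega\log|c_Q|=\omega\log r+t+O(t^2/\omega)$. Hence, for large $\omega$, there is $r_0$ such that $G$ is $\delta$-regular at every radius $r\ge r_0$ in the unit $r/\omega$. We fix such an $\omega$, also large compared with $C_*^2$. From now on constants may depend on this perforation and on $N_1$. In particular $a_Q\asymp h_Q\asymp|c_Q|$.

We shall use the following property of a domain:
\begin{equation}\label{eq:cork}
\text{within distance $C\rho(X)$ of each point $X$, the complement contains a ball of radius $c\rho(X)$.}
\end{equation}
It holds in $G$, where moreover $\rho(x)\le C(1+|x|)$. Call a configuration a \emph{cluster at $X$} if it lies in $B(X,\rho(X)/2)$. Under \eqref{eq:cork}, apply Lemma~\ref{lem:take} to a particle of maximal clearance $\cs$, at position $X$, with $t$ a small multiple of $\cs^2$. We obtain the following fact.
\begin{equation}\label{eq:cluster}
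\parbox{0.82\textwidth}{With probability at least $c$, within time $\cs^2$, the descendants of this particle form the whole population and are a cluster at $X$, while no lineage has moved by more than $C\cs$.}
\end{equation}

\begin{lemma}[Horizontal confinement]\label{lem:confine}
The system in $G$ does not explode. If $R(0)\le a$ with $a\ge r_0$, the first time $\sigma_0$ at which $R\le r_0$ satisfies
\[
\E\sigma_0\le Ca^2,\qquad\Prob\big(\sup_{t\le\sigma_0}R(t)\ge b\big)\le(2a/b)^3.
\]
If $R(0)\le r_0$, then $\Prob(\sup_{u\le t}R(u)\ge b)\le C(1+t)b^{-3}$.
\end{lemma}
\begin{proof}
In any ball, $G$ coincides with a bounded smooth domain. By~\cite{BBF}, explosion cannot occur while $R$ stays bounded. Iterate Proposition~\ref{prop:step}, starting from the radius $a$, until the radius is at most $r_0$. A step from radius $r$ leads to $r'=r(1+\xi/\omega)$, has mean duration at most $C_*r^2/\omega^2$, and keeps $R\le2r$. For $q=2,3$ we have $\E(r')^q\le(1-1/\omega)r^q$. The case $q=2$ bounds $\E\sigma_0$, and the case $q=3$ gives the maximal inequality.

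Fix a power of two $b_0\ge2r_0$. An excursion begins when a particle reaches the surface $|x|_\infty=b_0$, and ends when $R\le r_0$. That surface belongs to the skeleton, so each excursion lasts for time at least $c$ with conditional probability at least $c$. The expected number of excursions begun by time $t$ is at most $C(1+t)$, and each reaches radius $b$ with probability at most $Cb^{-3}$. This proves the last estimate, and with it non-explosion.
\end{proof}

\subsection{Descent in the cylinder}
\begin{lemma}[Vertical descent]\label{lem:descent}
There are $\kappa\in(0,1/10)$ and $K_0\ge2$ such that, for each $M\ge4$, the following holds for all $r\ge r_M$. Start the system in $G\times\R$ with
\begin{equation}\label{eq:start}
|x_i|\le2\kappa r,\qquad|y_i-r|\le\kappa r\qquad(1\le i\le N).
\end{equation}
With probability at least $1/3$, it reaches $R<r/M$ before any particle leaves the region $\{\max(1,|x|_\infty)<y<K_0r\}$.
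\end{lemma}
\begin{proof}
The horizontal coordinates form the system in $G$. Conditionally on that system and its genealogy, the height along each lineage is a Brownian motion.

Let $W$ be the largest vertical displacement of any lineage from the start of a given time window of length $t$. Divide the window into $2^j$ equal intervals. The lineages alive at their right endpoints have $N2^j$ increments over them, and the largest of these has $L^4$ norm at most $(3N2^j)^{1/4}(2^{-j}t)^{1/2}$. Summing over $j$ gives
\begin{equation}\label{eq:chain}
\E W^4\le Ct^2,
\end{equation}
regardless of the number of deaths.

Put $t_1=\kappa r^2$. By Lemma~\ref{lem:confine} and \eqref{eq:chain}, we can choose $\kappa$ small and $K_0$ large so that, for large $r$, the following three events hold together with probability at least $9/10$:
\begin{itemize}
\item the horizontal radius falls to $r_0$ by time $t_1$ without exceeding $r/4$;
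\item no lineage moves vertically by $r/4$ before time $2t_1$;
\item all heights stay below $K_0r$ until time $4r^2$.
\end{itemize}
After falling to $r_0$, the horizontal radius stays below $r^{3/4}$ until time $4r^2$, except with probability $O(r^{-1/4})$.

Cover $[t_1,4r^2]$ by $O(r^{1/4})$ consecutive windows of length $r^{7/4}$. While the horizontal radius is below $r^{3/4}$, \eqref{eq:cluster} in $G$ produces a common ancestor in time $O(r^{3/2})$ with probability at least $c$. So, outside a further event of probability at most
\[
Cr^{1/4}\big(e^{-cr^{1/4}}+M^4r^{-1/2}\big),
\]
each complete window contains a takeover, and no lineage moves vertically by $r/(16M)$ within one window. For large $r$, all heights then differ by at most $r/(4M)$ throughout $[2t_1,4r^2]$.

Finally, consider the lineage of label $1$ at time $4r^2$. Its height is a Brownian motion started below $1.1r$. By the reflection principle, it hits $r/(2M)$ before time $4r^2$ with probability greater than $1/2$. All our events hold together with probability at least $1/3$ when $r$ is large.

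On their intersection, the heights exceed $r/2$ until time $2t_1$. They exceed $r/(4M)>r^{3/4}$ from then until the hitting time, and are at most $3r/(4M)$ at the hitting time. This proves the lemma.
\end{proof}

\subsection{The Lipschitz graph}
Let $\theta<1$ be a power of $2$, and let $0<\eta<1$. If $\theta^{n+1}<|c_Q|_\infty<\theta^n$, give the cube $Q$ the height $H_Q=\theta^n$. Take the polygonal line through
\[
(0,H_Q),\quad(a_Q,H_Q),\quad((1+\eta)a_Q,0),
\]
continued along the horizontal axis. Round its two corners within distance $a_Q/4$, to obtain the graph of a smooth nonincreasing function $F_Q$. We do this with curvature at most $C/a_Q$, without increasing the maximal slope, and compatibly with dilation by $\theta$. Put
\[
f(x)=\sum_QF_Q(|x-c_Q|),\qquad\Omega_\infty=\{y>f(x)\}.
\]
The summands have disjoint supports. The function $f$ vanishes at $0$, is smooth elsewhere, and has Lipschitz constant at most $C/(\theta\eta)$. Moreover $\theta\Omega_\infty=\Omega_\infty$.

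The following properties hold with constants independent of $\theta$ and $\eta$.
\begin{enumerate}
\item[(P1)] The clearance $\rho(x,y)$ is nondecreasing in $y$ and is at most $y$.
\item[(P2)] Within distance $c|x|$ of a boundary point $(x,y)$, the function $\rho$ is smooth on $\Omega_\infty$ and $|\Delta\rho|\le C/|x|$.
\item[(P3)] Property \eqref{eq:cork} holds, and hence so does \eqref{eq:cluster}.
\item[(P4)] In $\{\max(1,|x|_\infty)<y<1/(2\theta)\}$, the domain is obtained from $G\times\R$ by enlarging each hole by a height-dependent factor in $[1,1+\eta]$.
\end{enumerate}
Only (P3) needs comment. Let $(x_0,y_0)$ be a boundary point nearest to $X$. If $|x_0|\ge\rho(X)$, use the exterior tangent ball of radius $c|x_0|$. Otherwise take a column farther from the axis, with $|c_Q|\asymp\rho(X)$. Its height is at least $y_0$, and together with the lower half-space it contains the required ball.

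Choose a bounded smooth convex domain $\mathcal B\subset\{y>0\}$ containing $[-2,2]^{d-1}\times(0,2]$, and define
\begin{equation}\label{eq:omega}
\Omega=\big\{(x,y)\in\mathcal B:\ y>f(x)\one_{\{|x|_\infty\le1\}}\big\}.
\end{equation}
This is a bounded Lipschitz domain, smooth away from $0$. A reparametrization of vertical segments maps it homeomorphically onto $\mathcal B$. It coincides with $\Omega_\infty$ in the unit ball. Lemma~\ref{lem:return} and scaling therefore give the following fact in $\Omega_\infty$.
\begin{equation}\label{eq:exit}
\parbox{0.82\textwidth}{For $0<a<b$, the process $R$ leaves $(a,b)$ before $\tau_\infty$, in mean time at most $C(\theta,\eta,b/a)\,b^2$.}
\end{equation}

\begin{lemma}[Tilting the columns]\label{lem:tilt}
Fix $M\ge4$, $\theta$ and $c_*>0$. For all sufficiently small $\eta$, the conclusion of Lemma~\ref{lem:descent} holds in $\Omega_\infty$ with probability at least $1/4$, provided that $r_M\le r\le1/(2K_0\theta)$ and all initial clearances are at least $c_*$.
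\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $\eta_n\to0$, and we may assume that $r$ and the initial positions converge. The limiting positions lie in $G\times\R$ and satisfy \eqref{eq:start}. The event concerns only the region in (P4), so we may replace the domain outside that region by $G\times\R$. The lifetime then lies between those for $G$ and for $G$ with its holes enlarged by the factor $1+\eta_n$. Since Brownian motion enters a ball immediately after hitting it, the killed motions converge from convergent interior starting points. Lemma~\ref{lem:cont}, with $u_n=1$, contradicts Lemma~\ref{lem:descent}.
\end{proof}

\subsection{Passing from one generation to the next}
In the next proposition the success probabilities do not depend on the size $M$ of the fall. Part (a) brings the population down to the tops of the columns of height $1$, and part (b) takes it past them.

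\begin{proposition}[Two moves]\label{prop:moves}
The system in $\Omega_\infty$ has the following properties.
\begin{enumerate}
\item[(a)] There are $p>0$ and $K>1$ such that for every $M\ge4$ there is $M'$ for which the following holds, for every $\theta$ and all sufficiently small $\eta$. If $M'\le r\le1/(K\theta)$ and $R(0)\le r$, then $R$ falls to $r/M$ before reaching $Kr$ with probability at least $p$.
\item[(b)] For every $g\ge4$ there are $p'>0$ and $K'>g$ such that the following holds for every $M\ge4$, all sufficiently small $\theta$, and then all sufficiently small $\eta$. If $R(0)\le g$, then $R$ falls to $1/M$ before reaching $K'$ with probability at least $p'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By \eqref{eq:cluster} and (P1), with probability at least $c$ we obtain a cluster at some point $X=(x,y)$ while keeping $R\le Cr$.

We next arrange that $\rho(X)\ge c_1|x|$. Choose $c_2$ small, then $c_3$ much smaller, and put $c_1=c_3/2$. If $\rho(X)<c_1|x|$, property (P2) allows us to use Lemma~\ref{lem:creep} with $\Gamma$ the set of current positions, $b=c_2|x|$ and $a=c_3|x|$. With probability at least $1/2$, a particle acquires clearance $c_3|x|$. A second use of \eqref{eq:cluster} gives a cluster whose center has the required property. We again call this center $X=(x,y)$. The bound $R\le Cr$ still holds.

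Put $\bar r=y+|x|/\kappa$, so that $\bar r\le C_1r$ for a constant $C_1\ge1$. The vertical segment from $X$ to $(x,\bar r)$ has length at most $\rho(X)/(c_1\kappa)$, and its clearance is at least $\rho(X)$ by (P1). With probability at least $c$, all particles follow it without a death and arrive in $B((x,\bar r),\kappa\rho(X))$. They now satisfy \eqref{eq:start} with $\bar r$ in place of $r$, and $R\le2\bar r$.

If $2\bar r\le r/M$, we are done. Otherwise $\bar r\ge M'/(2M)$, and we choose $M'$ so that this is at least $\max(r_{C_1M},1/\kappa)$. Then either $|x|\ge1/2$ and $\rho(X)\ge c_1/2$, or $|x|<1/2$, $y\ge2$ and $\rho(X)\ge1/2$. The clearances are thus bounded below. For a large constant $K$, the assumption $r\le1/(K\theta)$ gives $\bar r\le1/(2K_0\theta)$. Lemma~\ref{lem:tilt}, applied with $\bar r$ and $C_1M$, brings $R$ below $r/M$ with probability at least $1/4$. If $K$ is large, $R<Kr$ throughout.

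(b) Let $\Gamma$ be the sphere $\{|X|=g\}$. Boundary points with $|x|<1$ have $y\le1$, so all boundary points within distance $2$ of $\Gamma$ have $|x|\ge1$. By (P2), Lemma~\ref{lem:creep} applies with $b=1/2$ and a small constant $a$. Until the stopping time in that lemma we have $R\le g+1/2$. By \eqref{eq:exit}, with probability at least $1/2$, either $R$ falls to $1/M$ or some particle acquires clearance $a$ before $R$ reaches $g+1$. In the second case, \eqref{eq:cluster} gives, with probability at least $c$, a cluster at a point $X$ with $|X|\le g+1$ and $\rho(X)\ge a$.

Put $y_*=1/(2K_0)$, and fix a skeleton point $x_*\ne0$ with $|x_*|\le\kappa y_*$. Join $X$ to $(x_*,y_*)$ as follows. Rise vertically to height $g+2$. If $|x|_\infty>1$, move radially away from the column of the current cube to the skeleton, and follow the skeleton to $[-1,1]^{d-1}$. Then move horizontally to $x_*$, and descend. The length of this path is at most $Cg$, and its clearance is at least $c$, uniformly in $\theta$ and $\eta$.

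With probability at least $c(g)$, all particles follow the path and arrive in a small fixed ball about $(x_*,y_*)$. After dilation by $1/\theta$, they satisfy the hypotheses of Lemma~\ref{lem:tilt} with $r=1/(2K_0\theta)$, which exceeds $r_M$ for small $\theta$. With probability at least $1/4$, the radius then falls below $y_*/M$ in the original units. Throughout these events $R\le Cg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
We choose the parameters in order. Take $p,K$ from Proposition~\ref{prop:moves}(a), and choose $M\ge4$ with $p\log M\ge1+\log K$. This determines $M'$. Put $g=\max(M',4)$ and take $p',K'$ from part (b). Choose $M''\ge4$ with
\[
p'\log(M''/K)\ge1+\log(KK').
\]
Choose $\theta\le1/(Kg)$ small enough for part (b) with $M''$, and finally choose $\eta$ small enough for both parts. These choices can be made simultaneously for all $3\le N\le N_1$.

Suppose that $R(0)\le r$. If $g\le r<1/(K\theta)$, run the system until $R$ leaves $(r/M,Kr)$. If $1/K\le r<g$, run it until $R$ leaves $(1/M'',K')$. Let $\sigma$ be the exit time, and let $r'$ be the endpoint through which the exit occurs. Since $R$ has no upward jumps, $R(\sigma)\le r'$. In both cases $\log(r'/r)$ is bounded and has mean at most $-1$.

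The two ranges of $r$ form one period for dilation by $\theta$, so scaling defines such a step for every $r>0$. For a small fixed $\gamma>0$, and by \eqref{eq:exit},
\[
\E(r')^\gamma\le(1-\gamma/2)r^\gamma,\qquad\E\sigma\le Cr^2,\qquad\sup_{t\le\sigma}R(t)\le Cr.
\]
For small $r$ the step takes place in the unit ball, where $\Omega_\infty$ agrees with the domain \eqref{eq:omega}, and $r^2\le r^\gamma$. Lemma~\ref{lem:crit} proves \eqref{eq:main}.
\end{proof}

\section{Large populations and non-extinction}\label{sec:large}
In this section, constants do not depend on $N$. The first lemma is a form of the standard observation that explosion sends all particles to the boundary; compare~\cite[Section~5]{BBF}.

\begin{lemma}\label{lem:szero}
In any open set, $\cs(t)\to0$ as $t\uparrow\tau_\infty$, almost surely on $\{\tau_\infty<\infty\}$.
\end{lemma}
\begin{proof}
At each death, the donor has maximal clearance with conditional probability at least $1/(N-1)$. On $\{\tau_\infty<\infty\}$ this almost surely happens infinitely often. Suppose that $\cs(t_n)\ge a>0$ along $t_n\uparrow\tau_\infty$. For large $n$, every driver oscillates by less than $a/4$ on $[t_n,\tau_\infty]$, so $\cs\ge3a/4$ there. A label that copies a particle of maximal clearance in this interval never dies again before $\tau_\infty$. Such a copy can thus occur at most $N$ times in the interval, a contradiction.
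\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We show that there is $s_0>0$ such that, for $N\ge N_0(d,\alpha)$ and $\cs(0)=s\le s_0$,
\begin{equation}\label{eq:double}
\Prob(\cs\text{ reaches }s/2\text{ before }2s)\le\tfrac13.
\end{equation}
Observed at its successive doublings and halvings, $\log_2\cs$ then has an upward bias below a fixed level. It cannot tend to $-\infty$, and Lemma~\ref{lem:szero} gives the theorem.

Rescale so that $s=1$. For small $s_0$, the rescaled cones have height at least $10/\sin\alpha$. Choose $t\in(0,1)$ so that Brownian motion moves by less than $1/2$ during $[0,2t]$ with probability at least $9/10$. Let $j$ be a label of clearance $1$, and let $E$ be this event for its driver. On $E$ we have $\cs>1/2$ throughout $[0,2t]$, and there is no explosion in that interval. It suffices to show that $\cs$ reaches $2$ by time $2t$ on $E$, except with probability $1/5$.

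We use two consequences of the cone condition. In both, the driver is rotated at the starting time so that the cone at the particle has axis $e_1$.

First, let $0<\beta\le1$. A particle of clearance at least $\beta$ reaches clearance $2$ within time $t$, without dying, if its driver follows a fixed tube along the axis. This has probability $q(\beta)>0$. Call such an attempt a $\beta$-trial; it ends at the particle's death or after time $t$. Suppose that $\beta$-trials begin at stopping times and that no label runs two at once. We may drive the $n$th trial by the $n$th member of an independent sequence of Brownian motions. Hence
\begin{equation}\label{eq:trials}
\Prob(\text{at least $n$ trials begin and none succeeds})\le(1-q(\beta))^n.
\end{equation}

Second, in a time window of length $\beta^2$, a particle either dies or reaches clearance $\beta$ if the increment of its driver lies in $B(2\beta e_1/\sin\alpha,\beta)$. This has a probability $c_0>0$ that depends only on $d$ and $\alpha$.

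Choose $n_0$ with $(1-q(1/2))^{n_0}\le1/20$. Choose an integer $J$ so large that, for every $N\ge2$, a binomial variable with $\lceil c_0JN/4\rceil$ trials and success probability $1/(N-1)$ is at least $n_0$ with probability at least $19/20$. Put $\beta=\sqrt{t/J}$, and choose $n_1$ with $(1-q(\beta))^{n_1}\le1/20$.

Divide $[0,t]$ into $J$ equal windows. The $JN$ events from the second consequence, one for each label and window, are independent. For $N\ge N_0$, at least $c_0JN/2$ of them occur with probability at least $19/20$, and $n_1\le c_0N/4$. On this event and $E$, there are two possibilities.

If at least $n_1$ labels reach clearance $\beta$ by time $t$, start a $\beta$-trial for each of them at the first such time. By \eqref{eq:trials}, this case fails with probability at most $1/20$.

Otherwise there are at least $c_0JN/2-n_1J\ge c_0JN/4$ deaths by time $t$. Except with probability $1/20$, at least $n_0$ of the victims copy $j$. Each such copy starts a $\frac12$-trial, and \eqref{eq:trials} adds at most $1/20$ to the failure probability.

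The four exceptional probabilities sum to $1/5$. Together with $\Prob(E^c)\le1/10$, this proves \eqref{eq:double}.
\end{proof}

\appendix
\section{Exact algebra at weak killing}\label{app}
We prove Lemma~\ref{lem:cubic}. Put $s=a+b$ and $w=(a^2+b^2)/2$, and define
\[
\begin{aligned}
P_a&=\langle e^{iax_1}\rangle,&Y_a&=i\langle(x_2-x_1)e^{iax_1}\rangle,\\
P_{ab}&=\langle e^{i(ax_1+bx_2)}\rangle,&U_{ab}&=i\langle(x_3-x_1)e^{i(ax_1+bx_2)}\rangle.
\end{aligned}
\]
Note that $Y_0=0$ and $U_{ab}-U_{ba}=i\langle(x_2-x_1)e^{i(ax_1+bx_2)}\rangle$. Formula \eqref{eq:gen} gives
\begin{equation}\label{eq:A1}
\begin{aligned}
\cL_0P_a&=-\tfrac12a^2P_a,\\
\cL_0Y_a&=-(\tfrac12a^2+2\mu)Y_a+aP_a,\\
\cL_0P_{ab}&=-(w+2\mu)P_{ab}+2\mu P_s,\\
\cL_0U_{ab}&=-(w+4\mu)U_{ab}-2\mu U_{ba}+aP_{ab}+2\mu Y_s,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:A2}
\cA_a\bar x=-iY_a,\qquad\cA_bP_a=P_{ab}-P_s,\qquad\cA_bY_a=(1-2\nu)U_{ab}+U_{ba}-Y_s.
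\end{equation}
In particular, for $a\ne0$,
\begin{equation}\label{eq:A3}
\cR Y_a=\frac2{a^2+4\mu}\Big(Y_a+\frac2aP_a\Big).
\end{equation}

\subsection{Symmetries}
The operators $\cL_0$ and $\cR$ preserve total frequency, and $\cA_b$ adds $b$ to it. The functional $\fm$ vanishes unless the total frequency is zero. This gives $\fm(\cA\bar x)=0$.

The reflection $x\mapsto-x$ preserves $\fm$, commutes with $\cR$, and sends $Y_a$ to $-Y_{-a}$. Reversing all frequencies in a word therefore changes its sign. At second order, the words $(a,-a)$ and $(-a,a)$ have equal weights, and they cancel.

At third order, only the three orderings of $(1,1,-2)$ and their negatives contribute. Their weights are $i/8$ and $-i/8$ respectively. Thus
\begin{equation}\label{eq:A4}
\mathfrak c_N=\tfrac14(T_{1,1}+T_{1,-2}+T_{-2,1}),\qquad T_{ab}=\fm(\cA_{-s}\cR\cA_b\cR Y_a).
\end{equation}
In these three cases $a$, $b$ and $s$ are nonzero.

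\subsection{Expansion to first order}
Below, $\simeq$ means equality up to $O(\mu^2)$. Apply $\fm$ to \eqref{eq:A1}, using $\fm(U_{-t,t})=-\fm(U_{t,-t})$. For $t\ne0$ this gives
\[
\fm(P_{t,-t})\simeq2\mu/t^2,\qquad\fm(U_{t,-t})\simeq2\mu/t^3.
\]
A term in which three labels carry nonzero frequencies has $\fm\simeq0$. Indeed, in the elimination leading to \eqref{eq:poisson}, all divisors are at least $1/2$ while a nonzero frequency remains. Each merger of labels carries a factor $\mu$ and removes at most two nonzero frequencies, so at least two mergers are needed.

Modulo such terms, \eqref{eq:gen} gives
\[
\cA_{-s}P_{ab}\equiv2\nu P_{s,-s}-P_{-b,b}-P_{a,-a},\qquad
\cA_{-s}U_{ab}\equiv2\nu U_{s,-s}-U_{-b,b}-U_{a,-a}.
\]
Together with \eqref{eq:A2}, we obtain
\[
\begin{aligned}
\fm(\cA_{-s}P_s)&\simeq-1+\frac{2\mu}{s^2},&
\fm(\cA_{-s}P_{ab})&\simeq2\mu\Big(\frac{2\nu}{s^2}-\frac1{a^2}-\frac1{b^2}\Big),\\
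\fm(\cA_{-s}Y_s)&\simeq-\frac{4\nu\mu}{s^3},&
\fm(\cA_{-s}U_{ab})&\simeq2\mu\Big(\frac{2\nu}{s^3}+\frac1{b^3}-\frac1{a^3}\Big).
\end{aligned}
\]
Let $\Lambda(f)=\fm(\cA_{-s}\cR f)$, so that $\Lambda(-\cL_0f)=\fm(\cA_{-s}f)$. Solving the four equations \eqref{eq:A1} in order yields
\[
\Lambda(P_s)\simeq-\frac2{s^2}+\frac{4\mu}{s^4},\quad
\Lambda(Y_s)\simeq-\frac4{s^3}+\frac{(24-8\nu)\mu}{s^5},\quad
\Lambda(P_{ab})\simeq\mu\pi_{ab},\quad\Lambda(U_{ab})\simeq\mu u_{ab},
\]
where
\[
\pi_{ab}=\frac2w\Big(\frac{2\nu-2}{s^2}-\frac1{a^2}-\frac1{b^2}\Big),\qquad
u_{ab}=\frac1w\Big(\frac{4\nu-8}{s^3}+\frac2{b^3}-\frac2{a^3}+a\pi_{ab}\Big).
\]
By \eqref{eq:A2} and \eqref{eq:A3}, $T_{ab}\simeq T^0_{ab}+\mu T^1_{ab}$ with
\[
\begin{aligned}
T^0_{ab}&=\frac8{a^2s^2}\Big(\frac1a+\frac1s\Big),\\
T^1_{ab}&=-\frac4{a^2}T^0_{ab}+\frac2{a^2}\Big[(1-2\nu)u_{ab}+u_{ba}+\frac2a\pi_{ab}-\frac{24-8\nu}{s^5}-\frac8{as^4}\Big].
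\end{aligned}
\]
The three cases are as follows.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$(a,b)$&$\pi_{ab}$&$u_{ab}$&$T^0_{ab}$&$50\,T^1_{ab}$\\
\midrule
$(1,1)$&$\nu-5$&$(3\nu-12)/2$&$3$&$-300\nu^2+1725\nu-2925$\\
$(1,-2)$&$(8\nu-13)/5$&$(63-48\nu)/50$&$0$&$192\nu^2-1116\nu+1824$\\
$(-2,1)$&$(8\nu-13)/5$&$(309-144\nu)/50$&$-3$&$144\nu^2-645\nu+1101$\\
\bottomrule
\end{tabular}
\end{center}
The fourth column sums to zero and the fifth to $36\nu^2-36\nu$. By \eqref{eq:A4},
\[
\mathfrak c_N\simeq-\frac9{50}\nu(1-\nu)\mu=-\frac{9(N-2)}{50(N-1)^3}\,\lambda.
\]
This proves Lemma~\ref{lem:cubic}.\qed

\end{document}
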